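\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\title{Kazhdan--Lusztig polynomials of boolean elements:\\ a short proof of a corrected formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}\\
A short computation in the Hecke algebra yields the ordinary Kazhdan--Lusztig polynomials, and the parabolic ones of type $q$, of all boolean elements in Coxeter groups whose graph is a tree. Mongelli's product formula for these polynomials is false in general. We recover it in a range that includes all finite Coxeter groups, and we show that for the ordinary polynomials this range cannot be enlarged.

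\section{Introduction}

Kazhdan and Lusztig \cite{KL79} attached a polynomial $P_{u,v}(q)$ to each pair of elements of a Coxeter group $W$. For Weyl groups these polynomials describe the local intersection cohomology of Schubert varieties \cite{KL80}. Deodhar \cite{De87} carried the construction over to the quotients $W^J$, where it has two versions, of type $q$ and of type $-1$. All these polynomials can be computed recursively, but explicit formulas are known only for special families of elements.

The boolean elements form one such family. Marietti found product formulas for their ordinary polynomials when the Coxeter graph is a path \cite{Ma06}, and for their parabolic polynomials in the symmetric group \cite{Ma10}. Mongelli \cite[Theorem 1]{Mo} stated an extension to all trees: each polynomial of type $q$ is zero or a product of factors $f_h$ and $f_h-1$, where the coefficients of $f_h$ form a row of the Catalan triangle. The argument there is an induction on the Kazhdan--Lusztig recursion. It distinguishes a case for each possible column of a diagram and determines the $\mu$-coefficients along the way.

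Our aim is to replace this induction by a direct computation. The statement has to change as well, because \emph{it is false as it stands}. In the affine Weyl group $\widetilde D_5$ there is a boolean pair with
$$
P_{u,v}=1+4q+4q^2+q^3,
$$
for which \cite{Mo} predicts $(1+2q)^2$. We therefore prove a corrected formula (Theorem \ref{T:main}) under the original hypotheses, that is, for any tree, any edge labels, any $J$ and any boolean pair. It becomes the product formula when a certain forest has at most one branch vertex in each component (Corollary \ref{C:product}). This is automatic if the Coxeter graph has at most one branch vertex, as it does for finite irreducible groups. For the ordinary polynomials we show that the product formula fails whenever the condition on the forest fails.

The proof rests on one observation: in the product of the elements $1+T_s$ along a boolean word, the coefficient of $T_u$ depends only on the support of $u$. We write our formula as a self-dual combination of such products and check a degree bound. The parabolic case then follows by inclusion--exclusion. No $\mu$-coefficients are needed. Correcting such products by self-dual multiples of smaller ones is a standard method (see, e.g., \cite{De90,So97}). The Chebyshev polynomials that we use are familiar from the Hecke algebras of dihedral groups (see, e.g., \cite{El16}), and the role of the Catalan triangle in this problem was discovered in \cite{Mo}. No result of \cite{Ma06,Ma10,Mo} is used in the proofs.

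Section \ref{S:Def} fixes notation and lists the standard facts we need. Section \ref{S:Pre} contains two lemmas on Coxeter groups and two on the Catalan triangle. The main theorem and the product formula are proved in Section \ref{S:Main}. In Section \ref{S:Diag} we translate them into the diagrams of \cite{Mo} and discuss the counterexample.

\section{Definitions, notation and preliminaries}
\label{S:Def}

Our reference for Coxeter groups is \cite{BB}. Let $(W,S)$ be a Coxeter system with identity $\epsilon$, length function $l$ and Bruhat order $\le$. We put $l(u,v)=l(v)-l(u)$, and write $\supp(u)$ for the set of letters in a reduced word of $u$. For $J\subseteq S$, the subgroup generated by $J$ is $W_J$, and $W^J=\{u: su>u \text{ for all } s\in J\}$.

We use the subword property freely: the elements $u\le v$ are the products of the subwords of any fixed reduced word of $v$, and each is given by a reduced subword. We also need three standard facts, in which $r,s\in S$.
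\begin{itemize}
\item[(F1)] If $vr<v$, then $x\le v$ if and only if $\min(x,xr)\le vr$ \cite[Proposition 2.2.7]{BB}.
\item[(F2)] If $l(sx)=l(xs)$ and $l(sxs)=l(x)$, then $sx=xs$ \cite[Section 7.2]{Hu}.
\item[(F3)] Let $u\in W^J$. Then $l(wu)=l(w)+l(u)$ for $w\in W_J$. Moreover, either $ur\in W^J$ or $ur=su$ for some $s\in J$ \cite[Section 2.1]{GP}.
\end{itemize}

Let $\mathcal H$ be the Hecke algebra over $\Z[q^{\pm1}]$, with basis $(T_u)$, relations $T_s^2=(q-1)T_s+q$, and involution $\overline q=q^{-1}$, $\overline{T_s}=T_s^{-1}$. For a further variable $y$ we set $\overline y=q^{-1}y$. An element $Z$ of $\mathcal H$ or of $\Z[q^{\pm1}][y]$ has \emph{weight} $k$ if $\overline Z=q^{-k}Z$. Weights add under multiplication. The elements $1+T_s$, $1+q$ and $y$ have weight $1$, and $q$ has weight $2$.

The next two results may be taken as the definitions of the ordinary polynomials $P_{u,v}$ and of the parabolic polynomials $P^J_{u,v}$ of type $q$. As usual, $P_{u,v}=0$ if $u\not\le v$.

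\begin{proposition}[{\cite[Theorem 1.1]{KL79}}]
\label{P:KL}
There is exactly one element $\sum_{u\le v}P_{u,v}T_u$ of weight $l(v)$ such that $P_{u,v}\in\Z[q]$, $P_{v,v}=1$, and $2\deg P_{u,v}<l(u,v)$ for $u<v$.
\end{proposition}

\begin{proposition}[{\cite[Proposition 3.4 and Remark 3.8]{De87}}]
\label{P:De}
If $u,v\in W^J$, then $P^J_{u,v}=\sum_{w\in W_J}(-1)^{l(w)}P_{wu,v}$.
\end{proposition}

From now on the Coxeter graph is a tree. We fix a \emph{boolean reflection} $t$, together with a reduced word
\begin{equation}
\label{E:t}
t=s_1\cdots s_{n-1}s_ns_{n-1}\cdots s_1
\end{equation}
in which $s_1,\dots,s_n$ are distinct. The elements $v\le t$ are called \emph{boolean}. For $i<n$, the letter $s_i$ is adjacent to some $s_j$ with $j>i$, since otherwise its two copies would cancel. These letters span at most $n-1$ edges, so $s_j$ is unique. We call it the \emph{parent} $p(s_i)$, and we call $s_i$ a \emph{child} of $s_j$.

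\section{Preliminary results}
\label{S:Pre}

For a word $\mathbf w$, let $\langle\mathbf w\rangle\subseteq W$ be the set of products of its subwords. Let $B_{\mathbf w}\in\mathcal H$ be obtained from $\mathbf w$ by replacing each letter $s$ with $1+T_s$.

\begin{lemma}
\label{L:BS}
Let $\mathbf w$ be a subword of \eqref{E:t}, not necessarily reduced. Then
$$
B_{\mathbf w}=\sum_{u\in\langle\mathbf w\rangle}(1+q)^{e(u)}T_u,
$$
where $e(u)$ counts the letters $c$ that occur twice in $\mathbf w$ and have $p(c)\notin\supp(u)$.
\end{lemma}

\begin{proof}
The empty word is trivial. Otherwise let $s$ be the letter of smallest index, so that $\mathbf w$ is $s\mathbf w'$, $\mathbf w's$ or $s\mathbf w's$, and assume the lemma for $\mathbf w'$. Let $x\in\langle\mathbf w'\rangle$. As $s\notin\supp(x)$, we have $sx>x$ and $xs>x$. By (F2), $x$ is the unique shortest element of the double coset $\{x,sx,xs,sxs\}$, so different $x$ give disjoint double cosets. As $s$ is the parent of no letter of $\mathbf w$, the exponent $e$ is constant on each of them. It remains to multiply out a single term $T_x$.

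If $s$ occurs once, we get $T_x+T_{sx}$ or $T_x+T_{xs}$. Suppose that $s$ occurs twice. If $p(s)\notin\supp(x)$, then $s$ commutes with every letter of $x$, and
$$(1+T_s)T_x(1+T_s)=(1+q)(T_x+T_{sx}).$$
If $p(s)\in\supp(x)$, then $p(s)s$ lies below $xs$ but not below $sx$. Hence $sx\ne xs$, so $l(sxs)=l(x)+2$ by (F2), and we get the four distinct terms $T_x+T_{sx}+T_{xs}+T_{sxs}$.
\end{proof}

The second lemma holds in every Coxeter group. It also follows from the theorem of Oh and Richmond \cite{OR} that a lower Bruhat interval meets a parabolic coset in a set with a maximum, but a direct proof is short.

\begin{lemma}
\label{L:sign}
Let $I\subseteq S$, $u\in W^I$ and $u\le v$, and put $Z(u,v)=\{w\in W_I: wu\le v\}$. Then $\sum_{w\in Z(u,v)}(-1)^{l(w)}$ is $0$ if $su\le v$ for some $s\in I$, and is $1$ otherwise.
\end{lemma}

\begin{proof}
By (F3), $Z(u,v)$ is a lower order ideal of $W_I$. So we must show that the sum vanishes unless $Z(u,v)=\{\epsilon\}$. This is clear for $v=\epsilon$. Otherwise choose $r\in S$ with $vr<v$. If $ur=su$ with $s\in I$, then by (F1) the map $w\mapsto ws$ is a sign-reversing involution of $Z(u,v)$. If not, then $ur\in W^I$, and (F1) and (F3) give $Z(u,v)=Z(\min(u,ur),vr)$. We conclude by induction on $l(v)$.
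\end{proof}

We turn to the Catalan triangle. The Chebyshev polynomials
$$
U_0=1,\qquad U_1=y,\qquad yU_k=U_{k+1}+qU_{k-1}\quad(k\ge1)
$$
form a $\Z[q]$-basis of $\Z[q,y]$, and $U_k$ has weight $k$. Define two $\Z[q]$-linear maps on $\Z[q,y]$ by
\begin{equation}
\label{E:LE}
L(U_k)=1\quad(k\ge0),\qquad\quad E(U_0)=y,\qquad E(U_k)=y+qU_k\quad(k\ge1).
\end{equation}
By the recurrence, $f_h:=L(y^h)$ counts the paths of $h$ steps $\pm1$ that start at $0$ and stay nonnegative, with a factor $q$ for each step down. Thus the $f_h$ are the polynomials of \cite{Mo}:
$$
f_0=f_1=1,\quad f_2=1+q,\quad f_3=1+2q,\quad f_4=1+3q+2q^2,\quad\dots
$$
We write $N^\circ$ for the value of $N\in\Z[q,y]$ at $y=1+q$. This evaluation preserves weights.

\begin{lemma}
\label{L:split}
There are $\Z[q]$-linear maps $\Gamma$ and $\beta$, raising weights by $2$ and by $1$ respectively, such that
\begin{equation}
\label{E:split}
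E(N)=yN^\circ+\Gamma(N),\qquad L(yN)=N^\circ+\Gamma(N)^\circ,\qquad L(N)=N^\circ+\beta(N).
\end{equation}
\end{lemma}

\begin{proof}
We have $U_k^\circ=1+g_k$, where $g_k=q+\dots+q^k$ has weight $k+1$. Put $\Gamma(U_0)=\beta(U_0)=0$ and, for $k\ge1$,
$$
\Gamma(U_k)=qU_k-yg_k,\qquad \beta(U_k)=-g_k .
$$
The first and third identities are immediate. For $N=U_k$, both sides of the second are $1$ if $k=0$ and $1+q$ if $k\ge1$. Finally, if $\sum c_kU_k$ has weight $m$, then $c_k$ has weight $m-k$. This gives the claim about weights.
\end{proof}

The last lemma is needed only to pass from the main theorem to the product formula.

\begin{lemma}
\label{L:cut}
If $M=\sum m_jU_j$ and $N=\sum n_kU_k$, then
\begin{equation}
\label{E:cut}
L\big(N\,E(M)\big)=L(yM)\,L(yN)+\sum_{j,k\ge2}m_jn_k\big(q^3+q^4+\dots+q^{\min(j,k)+1}\big).
\end{equation}
In particular, the left side is symmetric in $M$ and $N$.
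\end{lemma}

\begin{proof}
We may take $M=U_j$ and $N=U_k$. If $j=0$, both sides are $L(yU_k)$. If $j\ge1$ and $k=0$, both are $1+q$. Let $j,k\ge1$ and $m=\min(j,k)$. The Clebsch--Gordan rule $U_jU_k=\sum_{i=0}^mq^iU_{j+k-2i}$ shows that the left side is $(1+q)+q(1+\dots+q^m)$. This equals $(1+q)^2+\sum_{i=3}^{m+1}q^i$.
\end{proof}

\section{Parabolic Kazhdan--Lusztig polynomials}
\label{S:Main}

Fix $v\le t$ and a reduced word $\overline v$ of $v$ that is a subword of \eqref{E:t}. Let $V=\supp(v)$, and let $D$ be the set of letters occurring twice in $\overline v$. Since $\overline v$ is reduced, $p(c)\in V$ for all $c\in D$. Let $F$ be the forest on $V$ whose edges are the pairs $\{c,p(c)\}$ with $c\in D$. We write $d(s)$ for the degree of $s$ in $F$, and call $s$ a \emph{branch vertex} of $F$ if $d(s)\ge3$. For $u\le v$ put
$$
A(u)=V\setminus\supp(u).
$$

To each $A\subseteq V$ we attach a polynomial $\Phi(A)\in\Z[q]$. Call $s\in A$ a \emph{top} of $A$ unless $s\in D$ and $p(s)\in A$. Each component of the induced forest $F[A]$ has exactly one top. Working from children to parents, give each $s\in A$ an \emph{input} $N_s$ and an \emph{output} $O_s$:
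\begin{equation}
\label{E:Phi}
N_s=\prod_{c\in D,\ p(c)=s}O_c,\qquad
O_s=\begin{cases}
E(N_s)&\text{if $s$ is not a top,}\\
L(yN_s)&\text{if $s$ is a top and $s\in D$,}\\
L(N_s)&\text{if $s$ is a top and $s\notin D$,}
\end{cases}
\end{equation}
where $O_c=y$ for $c\notin A$. Then $\Phi(A)$ is the product of the outputs of the tops. For example, $\Phi(\emptyset)=1$ and $\Phi(\{s\})=f_{d(s)}$.

\begin{theorem}
\label{T:main}
For all $u\le v$ we have $P_{u,v}=\Phi(A(u))$. More generally, let $J\subseteq S$ and $u,v\in W^J$ with $u\le v$, and put $A=A(u)$ and $X=\{s\in J: su\le v\}$. Then
\begin{equation}
\label{E:main}
P^J_{u,v}=\sum_{I\subseteq X}(-1)^{\#I}\,\Phi(A\setminus I).
\end{equation}
\end{theorem}

The set $X$ can be read off locally from the words of $u$ and $v$; see Lemma \ref{L:local}.

\begin{corollary}
\label{C:product}
Keep the notation of Theorem \ref{T:main}, and consider the condition
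\begin{itemize}
\item[$(*)$] no component of $F[A]$ contains two branch vertices of $F$.
\end{itemize}
\begin{itemize}
\item[a)] If $X\not\subseteq A$, or if $d(s)\le1$ for some $s\in X$, then $P^J_{u,v}=0$.
\item[b)] If $X\subseteq A$ and $(*)$ holds, then
$$
P^J_{u,v}=\prod_{s\in A\setminus X}f_{d(s)}\ \prod_{s\in X}\big(f_{d(s)}-1\big).
$$
\item[c)] The difference $P_{u,v}-\prod_{s\in A}f_{d(s)}$ lies in $\N[q]$, and it is zero if and only if $(*)$ holds.
\end{itemize}
\end{corollary}

\begin{proof}[Proof of Theorem \ref{T:main}]
We check that $C=\sum_{u\le v}\Phi(A(u))T_u$ has the properties listed in Proposition \ref{P:KL}. For $K\subseteq V$ put
$$
e_K=\#\{c\in D\setminus K: p(c)\in K\},\qquad \rho(K)=\#K+\#(K\cap D)+e_K .
$$
Thus $\rho(K)$ is the number of vertices in $K$ plus the number of edges of $F$ meeting $K$.

\medskip\noindent\emph{Degrees.}
Let $A=A(u)$. In a reduced subword of $\overline v$ for $u$, a letter $c$ can occur twice only if $\{c,p(c)\}$ is an edge of $F$ disjoint from $A$. Since $l(v)=\#V+\#D$, it follows that $l(u,v)\ge\rho(A)$.

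Give $q$ degree $2$ and $y$ degree $1$, so that $U_k$ is homogeneous of degree $k$. The three operations in \eqref{E:Phi} raise degrees by at most $2$, $1$ and $0$ respectively, and $e_A$ factors $y$ enter from children outside $A$. Adding up, $2\deg_q\Phi(A)$ is at most $\rho(A)$ minus the number of tops. Hence $2\deg_q\Phi(A)<l(u,v)$ if $A\neq\emptyset$. If $A=\emptyset$, then $\Phi(A)=1$, which is as required both for $u<v$ and for $u=v$.

\medskip\noindent\emph{Weight.}
Lemma \ref{L:split} writes each of the three operations in \eqref{E:Phi} as a sum of two terms. Define $\gamma(K)$ in the same way as $\Phi(K)$, but using only the second terms $\Gamma(N)$, $\Gamma(N)^\circ$ and $\beta(N)$. In this computation a vertex of $K\cap D$ raises the weight by $2$, a vertex of $K\setminus D$ raises it by $1$, and $e_K$ factors $y$ enter. So $\gamma(K)$ has weight $\rho(K)$. We claim that
\begin{equation}
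\label{E:expand}
\Phi(A)=\sum_{K\subseteq A}\gamma(K)\,(1+q)^{\#\{c\in D\setminus K\,:\ p(c)\in A\setminus K\}}.
\end{equation}

Indeed, $\Phi(A)$ is linear in the operation applied at each vertex. Expand it by \eqref{E:split}, and consider the term in which the second summand is chosen exactly at the vertices of $K$. A vertex $s\in A\setminus K$ outputs the scalar $N_s^\circ$, multiplied by $y$ if $s$ is not a top of $A$. Pull all these scalars out, starting from the children. Then every $c\in D\setminus K$ with $p(c)\in A$ passes just $y$ to its parent, whether or not $c\in A$. If that parent lies in $A\setminus K$, this $y$ is evaluated to $1+q$, which accounts for the power of $1+q$ in \eqref{E:expand}. The vertices of $K$ receive the same inputs as in the definition of $\gamma(K)$. A top $s$ of $K$ with $s\notin D$ contributes $\beta(N_s)$. A top $s$ of $K$ with $s\in D$ contributes $\Gamma(N_s)^\circ$, either because it is a top of $A$, or because its parent lies in $A\setminus K$ and evaluates $\Gamma(N_s)$. This proves \eqref{E:expand}.

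Now let $\overline v_K$ be $\overline v$ with all the letters of $K$ deleted. Then $\langle\overline v_K\rangle=\{u\le v: K\subseteq A(u)\}$. For $u$ in this set, the exponent $e(u)$ of Lemma \ref{L:BS} is $e_K$ plus the exponent in \eqref{E:expand} for $A=A(u)$. Therefore
$$
C=\sum_{K\subseteq V}\gamma(K)\,\frac{B_{\overline v_K}}{(1+q)^{e_K}} .
$$
The word $\overline v_K$ has $l(v)-\#K-\#(K\cap D)$ letters, so the fraction has weight $l(v)-\rho(K)$. Hence $C$ has weight $l(v)$, and $P_{u,v}=\Phi(A(u))$.

\medskip\noindent\emph{The parabolic case.}
For $I\subseteq J\cap V$, let $\sigma(I)$ be the sum of $(-1)^{l(w)}$ over all $w$ with $\supp(w)=I$ and $wu\le v$. For such $w$ we have $A(wu)=A\setminus I$ by (F3). So Proposition \ref{P:De} gives $P^J_{u,v}=\sum_I\sigma(I)\Phi(A\setminus I)$. By Lemma \ref{L:sign}, the sum $\sum_{I'\subseteq I}\sigma(I')$ is $1$ if $I\cap X=\emptyset$ and is $0$ otherwise. By M\"obius inversion, $\sigma(I)=(-1)^{\#I}$ if $I\subseteq X$, and $\sigma(I)=0$ otherwise.
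\end{proof}

\begin{proof}[Proof of Corollary \ref{C:product}]
Since $\Phi$ is multiplicative over the components of $F[A]$, we first study a subtree $Q$ of $F$. Choose a root $r\in Q$, orient the edges of $Q$ towards it, and put
$$
M_s=y^{k(s)}\prod_{c\to s}E(M_c)\qquad(s\in Q),
$$
where $k(s)$ counts the edges of $F$ joining $s$ to a vertex outside $Q$. If $r$ is the top of $Q$, then $\Phi(Q)=L(M_r)$ by \eqref{E:Phi}. Moving the root across an edge changes an expression $L(N\,E(M))$ into $L(M\,E(N))$. So by Lemma \ref{L:cut} we have $\Phi(Q)=L(M_r)$ for every choice of $r$.

Let an edge separate $Q$ into $Q'$ and $Q''$, and root $Q$ at an end of this edge. Then \eqref{E:cut} reads
\begin{equation}
\label{E:Q}
\Phi(Q)=\Phi(Q')\,\Phi(Q'')+\Delta ,
\end{equation}
where $\Delta$ is the sum in \eqref{E:cut}, and $M$ and $N$ are the polynomials produced by the two sides. All our polynomials are nonzero and have coefficients in $\N[q]$ in the basis $(U_k)$. Hence $\Delta\in\N[q]$, and $\Delta\ne0$ exactly when $M$ and $N$ both have degree at least $2$ in $y$. Now $\deg_yE(M_c)=\max(1,\deg_yM_c)$, and at a vertex $s$ other than the root $M_s$ is a product of $d(s)-1$ factors $y$ or $E(M_c)$. So a side produces degree at least $2$ exactly when it contains a branch vertex of $F$. Thus $\Delta\neq0$ if and only if the edge separates two branch vertices. Induction on $\#Q$, starting from $\Phi(\{s\})=f_{d(s)}$, now proves c).

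Condition $(*)$ passes to subsets of $A$. So under $(*)$ we have $\Phi(A\setminus I)=\prod_{s\in A\setminus I}f_{d(s)}$ for all $I$, and \eqref{E:main} factors as in b).

For a), let $s\in X$ satisfy $s\notin A$ or $d(s)\le1$. Then $\Phi(A'\setminus\{s\})=\Phi(A')$ for every $A'\subseteq A$: this is trivial if $s\notin A'$, and otherwise it follows from \eqref{E:Q} and $f_0=f_1=1$. Hence the terms of \eqref{E:main} cancel in pairs.
\end{proof}

\begin{remark}
If the Coxeter graph has at most one branch vertex, then $(*)$ always holds, so parts a) and b) give all the polynomials. This covers the finite irreducible Coxeter groups, and all affine Weyl groups whose graph is a tree except $\widetilde D_m$ with $m\ge5$.
\end{remark}

\section{Diagrams of boolean elements}
\label{S:Diag}

The formula of \cite{Mo} is phrased in terms of local patterns in a pair of words. To put ours in the same form we need a local description of $X$. Let $u\le v$, and let $\overline u$ be a reduced word of $u$ that is a subword of $\overline v$. Each letter other than $s_n$ has a left and a right position in \eqref{E:t}, and we regard the position of $s_n$ as a left one. Neighbours are taken in the Coxeter graph.

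\begin{lemma}
\label{L:local}
Let $s\in S$ with $su>u$.
\begin{itemize}
\item[a)] Let $s\notin\supp(u)$. Then $su\le v$ if and only if $s\in V$ and each neighbour of $s$ in $\supp(u)$ occurs in $\overline v$ after some copy of $s$.
\item[b)] Let $s\in\supp(u)$. Then $su\le v$ if and only if exactly one neighbour $c$ of $s$ occurs in $\overline u$ before the last copy of $s$, and either $c=p(s)$ and $s\in D$, or $s=p(c)$, $c\in D$ and $m(c,s)=3$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The condition is necessary, because $s\le su$ and $sc\le su$ for $c\in\supp(u)$. Conversely, assume that it holds. A child of $s$ in $\overline u$ commutes with all letters of $\overline u$ of larger index. So we may move it to its right position, which is present in $\overline v$. The first letter of $s\overline u$ now commutes into the left position of $s$. If $\overline v$ does not use that position, then $p(s)\notin\supp(u)$ by the hypothesis, and $s$ commutes on into its right position. In both cases we obtain a subword of $\overline v$.

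b) Some neighbour $c$ precedes the last $s$, since otherwise $su<u$. Suppose that $su\le v$. If another neighbour $c'$ also precedes the last $s$, then $scc's\le su\le t$. The only reduced words of this element are $scc's$ and $sc'cs$. Neither is a subword of \eqref{E:t}, because one of $c,c'$ is a child of $s$. So $c$ is unique. Moreover $scs\le su\le v$. Hence $\overline v$ contains $scs$, or it contains $csc$ and $m(c,s)=3$. These are the two stated alternatives.

Conversely, under the first alternative the first letter of $s\overline u$ commutes into the left position of $s$. Under the second, $s$ occurs only once in $\overline u$, since $p(s)$ does not precede it. Write $\overline u=x\,c\,x's\,x''$. Then $s$ commutes with the letters of $x$ and $x'$, and $c$ commutes with those of $x'$. The relation $scs=csc$ gives $su=x\,c\,x's\,c\,x''$, and the new $c$ commutes into its right position. In both cases we obtain a subword of $\overline v$.
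\end{proof}

In the diagram of \cite{Mo}, the column of $s$ records the positions of $s$ in $\overline v$ and in $\overline u$. The set $A$ consists of the columns with first entry nonzero and second entry $0$. The degree $d(s)$ counts the entries $2$ in the first row among $s$ and its children. By Lemma \ref{L:local}\,a), a letter of $A\cap J$ lies outside $X$ exactly when its first entry is $1_R$ or it has a child with column $(1_l,1_l)$. The exponents of \cite{Mo} are therefore
$$
a_h=\#\{s\in A\setminus X: d(s)=h+1\},\qquad b_h=\#\{s\in A\cap X: d(s)=h+1\},
$$
and the product in Corollary \ref{C:product}\,b) is $\prod_{h\ge1}f_{h+1}^{a_h}(f_{h+1}-1)^{b_h}$ outside the vanishing cases of part a).

Those vanishing cases take the place of the condition $\overline c\ne0$ of \cite{Mo}. The patterns $c$ correspond to letters of $A\cap X$ of degree at most $1$, and the patterns $c'$ and $c''$ to Lemma \ref{L:local}\,b). The printed patterns are not quite exact, and Lemma \ref{L:local} should be used instead. For instance, if $m(s_1,s_2)=4$, $v=s_1s_2s_1$, $u=s_1s_2$ and $J=\{s_2\}$, then the second pattern of $c'$ occurs although $P^J_{u,v}=1$.

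\medskip
We end with the counterexample to the product formula. Let $W=\widetilde D_5$, with $s_1,s_2,s_5$ adjacent to $s_3$, and $s_4,s_6$ adjacent to $s_5$. Take $J=\emptyset$ and
$$
v=t=s_1s_2s_3s_4s_5s_6s_5s_4s_3s_2s_1,\qquad u=s_1s_2s_4s_6 .
$$
Here $F$ is the whole Coxeter graph and $A=\{s_3,s_5\}$. So $a_2=2$, and \cite[Theorem 1]{Mo} predicts $f_3^2=(1+2q)^2$. But $y^2=U_2+q$, so Theorem \ref{T:main} and Lemma \ref{L:cut} give
$$
P_{u,v}=L\big(y^2E(y^2)\big)=(1+2q)^2+q^3 .
$$
No other choice of exponents would help. This polynomial is monic with constant term $1$ and is not a power of $1+q$, while $f_h$ has leading coefficient at least $2$ for $h\ge3$.

The value can be confirmed by the recursion \cite[(2.2.c)]{KL79}, using only pairs for which $(*)$ holds and the two formulas agree. Put $v'=vs_1$, and let $\mu(w,v')$ be the coefficient of $q^{(l(w,v')-1)/2}$ in $P_{w,v'}$. Then
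$$
P_{u,v}=P_{us_1,v'}+qP_{u,v'}-\sum_{u\le w<v',\ ws_1<w}\mu(w,v')\,q^{l(w,v)/2}P_{u,w},
$$
and $P_{us_1,v'}=P_{u,v'}=f_2f_3$. The elements $w$ in the sum omit $s_3$, so they lie below $z=s_1s_2s_4s_5s_6s_5s_4$. If $w$ also omits $s_5$, then $w=u$ and $l(w,v')=6$ is even. Otherwise $P_{w,v'}=1+q$, and only $w=z$ has $\mu(w,v')\ne0$. As $\mu(z,v')=1$ and $P_{u,z}=f_2$, we get
$$
P_{u,v}=(1+q)f_2f_3-q^2f_2=1+4q+4q^2+q^3 .
$$
This also locates the gap in \cite{Mo}. In the last subcase of the proof there, the factor coming from the rest of the diagram (here $f_3$, from $s_5$) is taken to be the same in all terms $P_{u,w}$. But removing $s_3$ lowers the degree of $s_5$ from $3$ to $2$. Using $f_3$ in place of $P_{u,z}=f_2$ produces exactly the predicted value $(1+2q)^2$.

\end{document}
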